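\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\hc}{h^{\rm c}}
\newcommand{\lat}{{\rm lat}}
\newcommand{\at}{{\rm at}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{A mathematical analysis of the large-cluster limit of cluster DMFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cellular Dynamical Mean-Field Theory (CDMFT) and the Dynamical Cluster Approximation (DCA) replace the Hubbard model on $\Z^d$ by a cube of side $L$ coupled to a self-consistent bath. Both are used on the premise that they become exact as $L\to\infty$. We prove this premise. With the exact impurity solver, the equations of both methods have a causal solution for every $L$ and every positive temperature. Along any sequence of solutions, the limit points of the cluster states are equilibrium states of the Hubbard model, and the Green's functions and self-energies converge to those of the limit state. There is no restriction on the dimension, the interaction or the temperature, which may tend to zero. When the hopping is small compared to the temperature, we also prove the predicted rates, for every interaction strength. The CDMFT error is exponentially small at the center of the cluster. The DCA error in dimension $d\le3$ is $cL^{-2}+o(L^{-2})$, with an explicit coefficient $c$.
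\end{abstract}

\tableofcontents

\section{Introduction}

Cluster dynamical mean-field theories are among the main numerical tools for strongly correlated lattice fermions. They extend single-site DMFT \cite{GKKR} by treating a cube of side $L$ exactly. The rest of the lattice is represented by a non-interacting bath, which is determined self-consistently. The two most common versions are the Dynamical Cluster Approximation (DCA) \cite{H98,H00} and Cellular DMFT (CDMFT) \cite{LK,KSPB}; see \cite{MJPH} for a review. Their attraction is that the error should be controlled by $L$. Results are computed for several cluster sizes and extrapolated, and the extrapolations serve as benchmarks for the infinite Hubbard model \cite{LeB}.

This practice presupposes that the methods converge and that the rate is known. Maier and Jarrell \cite{MJ} argued from the mean strength of the coupling to the bath that the error is of order $L^{-2}$ for DCA and $L^{-1}$ for CDMFT. In the ensuing debate \cite{BK,AMJ,BK2}, Biroli and Kotliar argued that local CDMFT observables converge exponentially fast at the center of the cluster when the correlation length is finite. These conclusions rest on formal expansions, solvable toy models and numerical tests.

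To our knowledge, neither the convergence nor the rates have been proved for the interacting Hubbard model, and the cluster equations were not known to have a solution. The closest mathematical results concern fragments of fixed size. Preservation of causality by the self-consistency step is studied in \cite{H00,KSPB,Lindsey}, and the structure of impurity self-energies in \cite{LL}. Cancès, Kirsch and Perrin-Roussel \cite{CKP} proved existence of a solution for single-site DMFT on a finite graph, with the impurity problem replaced by a second-order approximation. Density matrix embedding theory is analyzed at weak coupling in \cite{DMET}.

In this article we prove the following, for the exact impurity solver.
\begin{itemize}
\item The CDMFT and DCA equations have a solution for all parameters and all cluster sizes (Theorem~\ref{thm:ex}).
\item Both methods are exact as $L\to\infty$, whichever solution is selected for each $L$ (Theorem~\ref{thm:cv}). For almost all parameters, the kinetic energy, double occupancy and density converge at an algebraic rate (Theorem~\ref{thm:th}). Neither statement needs a small parameter.
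\item The exponential rate for CDMFT and the $L^{-2}$ law for DCA hold at high temperature, for every interaction strength (Theorem~\ref{thm:rate}).
\end{itemize}
We do not obtain these last two rates in the whole region of finite correlation length.

\medskip

At strong coupling and low temperature, almost nothing is known about the self-consistent bath. It need not be unique or finite-dimensional, and its energies need not be bounded. However, a bath is described by a positive matrix-valued measure on $\R$, and self-consistency fixes the total mass of this measure. This sum rule is known in physics \cite{KSG}. Our convergence estimates depend on the bath only through its mass. They can therefore be proved for finite baths and extended by continuity.

\medskip

Section~\ref{sec:frame} defines the models, the exact solver and the two sets of equations. Section~\ref{sec:main} contains the results and Section~\ref{sec:proofs} their proofs. For existence, we apply a fixed-point theorem to a set of measures made compact by a second-moment bound, a technique due to \cite{CKP}. For convergence, we use the characterization of equilibrium states by energy-entropy inequalities \cite{BR}. The rates follow from a decoupling lemma, proved in Appendix~\ref{app}. It adapts the Brydges--Battle--Federbush interpolation \cite{Brydges} to baths and combines it with a two-copy argument as in \cite{Kliesch}.

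\section{Cluster DMFT of the Hubbard model}\label{sec:frame}

\subsection{Equilibrium states, Green's functions and the self-energy}

Let $\mathcal A$ be the $C^*$-algebra generated by fermionic annihilation operators $a_{x\sigma}$, with $x\in\Z^d$ and $\sigma\in\{\uparrow,\downarrow\}$. Polynomials in the $a_{x\sigma}$ and $a_{x\sigma}^*$ are called \emph{local}. Distances on $\Z^d$ are graph distances. Given $t,U,\mu\in\R$, the Hubbard Hamiltonian is the formal sum
\[
H=\sum_{x,y,\sigma}h_{xy}a^*_{x\sigma}a_{y\sigma}+\sum_xv_x,\qquad
v_x=Un_{x\uparrow}n_{x\downarrow}-\mu(n_{x\uparrow}+n_{x\downarrow}).
\]
Here $n_{x\sigma}=a^*_{x\sigma}a_{x\sigma}$, and $h_{xy}$ equals $-t$ for nearest neighbors and $0$ otherwise. The operator $h$ on $\ell^2(\Z^d)$ has Fourier symbol $\epsilon(k)=-2t\sum_j\cos k_j$. For finite $\Lambda\subset\Z^d$, $H^\Lambda$ is the sum of the terms supported in $\Lambda$. We set $u=|U|+|\mu|$.

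For local $A$, the commutator $\cL A=[H,A]$ is well defined and local. The closure of $i\cL$ generates a strongly continuous group of automorphisms of $\mathcal A$; see \cite[Theorem 6.2.4]{BR}, and \cite{AM} for fermions. Thus, for $z\in\C_+=\{\im z>0\}$, we have $\|(z-\cL)^{-1}\|\le1/\im z$, and the image of the local operators under $z-\cL$ is dense in $\mathcal A$.

\paragraph{Equilibrium states.} An equilibrium state at inverse temperature $\beta$ is a KMS state if $\beta<\infty$, and a ground state if $\beta=\infty$. By \cite[Theorem 5.3.15]{BR}, a state $\omega$ is $\beta$-KMS if and only if
\begin{equation}\label{eq:EEB}
\omega(A^*\cL A)\ge\beta^{-1}\,\omega(A^*A)\log\frac{\omega(A^*A)}{\omega(AA^*)}
\end{equation}
for all $A$ in the domain of the generator. Ground states are defined by $\omega(A^*\cL A)\ge0$. With the usual conventions, $x\log(x/y)$ is lower semicontinuous on $[0,\infty)^2$ and is at least $x-y$. In particular, it suffices to check these conditions for local $A$.

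\paragraph{Green's function and self-energy.} All the states we meet are invariant under gauge transformations and spin rotations, so one spin component suffices. For $z\in\C_+$ we define operators on $\ell^2(\Z^d)$ by
\begin{equation}\label{eq:G}
G_\omega(z)_{xy}=\omega\big(\{a_{x\uparrow},(z-\cL)^{-1}a^*_{y\uparrow}\}\big),\qquad
\Sigma_\omega(z)=z-h-G_\omega(z)^{-1},
\end{equation}
where $\{\cdot,\cdot\}$ is the anticommutator. Invertibility will be checked where it is used. With this convention, the self-energy contains the constant $-\mu$.

\subsection{The impurity model and the exact solver}

Let $\Lambda$ be a finite set, $\hc$ a Hermitian matrix on $\C^\Lambda$ with zero diagonal, and $\beta\in(0,\infty)$. A \emph{bath} is a finite Borel measure $\nu$ on $\R$ whose values are positive semidefinite matrices on $\C^\Lambda$. This positivity is the requirement of causality. Baths carry the weak topology, defined by bounded continuous test functions. The hybridization function of $\nu$ and its imaginary-time version are
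\[
\Delta_\nu(z)=\int\frac{d\nu(\varepsilon)}{z-\varepsilon},\qquad
\Delta^{\rm M}_\nu(\tau)=-\int\frac{e^{-\tau\varepsilon}}{1+e^{-\beta\varepsilon}}\,d\nu(\varepsilon)\quad(0<\tau<\beta).
\]
Imaginary-time kernels are extended $\beta$-antiperiodically. With $z_n=i(2n+1)\pi/\beta$, we have
\begin{equation}\label{eq:DM}
0\le-\Delta^{\rm M}_\nu(\tau)\le\nu(\R)\quad(0<\tau<\beta),\qquad
\int_0^\beta e^{z_n\tau}\Delta^{\rm M}_\nu(\tau)\,d\tau=\Delta_\nu(z_n).
\end{equation}

\paragraph{Finite baths.} We call a bath \emph{finite} if its support is finite. By lumping the mass of finitely many intervals, one sees that every bath is a limit of finite baths with the same total mass. For a finite bath we can write $\Delta_\nu(z)=V(z-h^{\rm b})^{-1}V^*$, with $h^{\rm b}$ Hermitian on some $\C^N$. The impurity Hamiltonian involves additional fermions $c_{k\sigma}$, $1\le k\le N$:
\[
H_\nu=\sum_{x,y,\sigma}\hc_{xy}a^*_{x\sigma}a_{y\sigma}+\sum_{x\in\Lambda}v_x
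+\sum_{x,\sigma}(a^*_{x\sigma}b_{x\sigma}+b^*_{x\sigma}a_{x\sigma})+H^{\rm b},
\]
where $H^{\rm b}=\sum h^{\rm b}_{kl}c^*_{k\sigma}c_{l\sigma}$ and $b_{x\sigma}=\sum_kV_{xk}c_{k\sigma}$. Note that
\begin{equation}\label{eq:b}
\|a^*_{x\sigma}b_{x\sigma}+b^*_{x\sigma}a_{x\sigma}\|=\|b_{x\sigma}\|=\nu_{xx}(\R)^{1/2}.
\end{equation}
Let $\cL_\nu=[H_\nu,\cdot\,]$. The matrix $G_\nu(z)$ on $\C^\Lambda$ is defined as in \eqref{eq:G}, using $\cL_\nu$ and the Gibbs state of $H_\nu$. The impurity self-energy is defined by
\begin{equation}\label{eq:Dyson}
G_\nu(z)^{-1}=z-\hc-\Delta_\nu(z)-\Sigma_\nu(z).
\end{equation}

\paragraph{General baths.} A \emph{monomial} is a formal product of symbols $a_{x\sigma}(\tau)$ and $a^*_{x\sigma}(\tau)$, with times in $[0,\beta)$. Its support is the set of sites that occur. Its time-ordered expectation for a Hamiltonian $H'$ is computed as follows. Sort the factors by decreasing time, keeping the order at equal times. Replace each factor $\psi(\tau)$ by $e^{\tau H'}\psi e^{-\tau H'}$, take the Gibbs expectation, and multiply by the sign of the permutation. By Hölder's inequality for traces, the result has modulus at most $1$.

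Let $\langle\cdot\rangle_\at$ be this expectation for $H'=\sum_{x\in\Lambda}v_x$, extended linearly. For any bath, define
\begin{gather}
S=\sum_{x,y,\sigma}\int_0^\beta\hc_{xy}\,a^*_{x\sigma}(\tau)a_{y\sigma}(\tau)\,d\tau
+\sum_{x,y,\sigma}\int_0^\beta\!\!\int_0^\beta\Delta^{\rm M}_\nu(\tau-\tau')_{xy}\,a^*_{x\sigma}(\tau)a_{y\sigma}(\tau')\,d\tau\,d\tau',\label{eq:S}\\
Z_\nu[A]=\sum_{n\ge0}\frac{(-1)^n}{n!}\langle AS^n\rangle_\at,\qquad
\langle A\rangle_\nu=\frac{Z_\nu[A]}{Z_\nu[1]}.\label{eq:Z}
\end{gather}
This is the hybridization expansion used in Monte Carlo solvers \cite{Gull}. It is dominated by an exponential series. We write $\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$, and we set
\[
\kappa_x=2\sum_y|\hc_{xy}|+2\nu_{xx}(\R)^{1/2}.
\]

\begin{proposition}[Exact impurity solver]\label{prop:solver}\leavevmode
\begin{enumerate}
\item For each monomial $A$, the map $\nu\mapsto Z_\nu[A]$ is continuous. Moreover $Z_\nu[1]>0$ and $|Z_\nu[A]|\le Z_\nu[1]$. For finite baths, $\langle A\rangle_\nu$ is the time-ordered expectation for $H_\nu$.
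\item Setting to zero the rows and columns of $\hc$ and $\nu$ indexed by $X\subset\Lambda$ changes $\log Z_\nu[1]$ by at most $\beta\sum_{x\in X}\kappa_x$.
\item The maps $\nu\mapsto G_\nu(z)$ and $\nu\mapsto\Sigma_\nu(z)$ extend continuously to all baths. The extensions are analytic on $\C_+$ and satisfy \eqref{eq:Dyson}, as well as
\begin{gather}
\im\Sigma_\nu(z)\le0,\qquad\|\Sigma_\nu(z)\|\le u+\frac{u^2}{\im z},\label{eq:Sb}\\
G_\nu(z_n)_{xy}=-\int_0^\beta e^{z_n\tau}\langle a_{x\uparrow}(\tau)a^*_{y\uparrow}(0)\rangle_\nu\,d\tau\qquad(n\ge0).\label{eq:Mats}
\end{gather}
\end{enumerate}
\end{proposition}

Restricted to monomials at time $0$, $\langle\cdot\rangle_\nu$ is a limit of states. It therefore defines a state $\omega_\nu$ on the algebra of the sites of $\Lambda$.

\subsection{The CDMFT and DCA equations}

Let $L\ge3$ and $\Lambda=\Lambda_L=\Z^d\cap[-L/2,L/2)^d$. Let $\partial\Lambda$ be the set of sites of $\Lambda$ that have a neighbor outside $\Lambda$. Set $Q=[-\pi/L,\pi/L)^d$, and denote the average over $q\in Q$ by $\mathbb E_q$. As in \cite{BK}, each method is specified by a family of Hermitian matrices $h(q)$ on $\C^\Lambda$, of norm at most $2d|t|$. We set
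\[
\hc=\mathbb E_q\,h(q),\qquad M=\mathbb E_q\,(h(q)-\hc)^2.
\]

\paragraph{CDMFT.} Here $h(q)_{xy}=\sum_{n\in\Z^d}h_{x,y+Ln}e^{iLn\cdot q}$. Then $\hc$ is the restriction of $h$ to $\Lambda$. The matrix $M$ is diagonal, with
\begin{equation}\label{eq:MC}
M_{xx}=t^2\,\#\{\text{neighbors of $x$ outside }\Lambda\}.
\end{equation}
The lattice self-energy $\Sigma^\lat$ is the direct sum of copies of $\Sigma_\nu$ on the cubes $\Lambda+Ln$.

\paragraph{DCA.} Here $\Lambda$ is identified with $(\Z/L\Z)^d$. A matrix is \emph{circulant} if it commutes with the translations of this torus. Its eigenvalues are then indexed by $K\in(2\pi/L)\Z^d$ modulo $2\pi$. We take for $h(q)$ the circulant matrix with eigenvalues $\epsilon(K+q)$, and we only allow circulant baths. Then
\[
\hc=\alpha_Lh^{\rm per},\qquad\alpha_L=\frac{\sin(\pi/L)}{\pi/L}=1-\frac{\pi^2}{6L^2}+O(L^{-4}),
\]
where $h^{\rm per}$ is the hopping matrix of the torus. The eigenvalue $M_K$ is the variance of $\epsilon(K+q)$. The $q_j$ are independent with variance $\pi^2/(3L^2)$, so, uniformly in $K$,
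\begin{equation}\label{eq:MD}
M_K=\frac{\pi^2}{3L^2}|\nabla\epsilon(K)|^2+O(L^{-3}),\qquad\|M\|\le\frac{4d\pi^2t^2}{3L^2}.
\end{equation}
The lattice self-energy $\Sigma^\lat$ is the Fourier multiplier on $\ell^2(\Z^d)$ equal to $(\Sigma_\nu)_K$ on the cell $K+Q$.

\begin{definition}[Cluster equations]
A solution of the CDMFT or DCA equations is a bath $\nu$ such that
\begin{equation}\label{eq:SC}
\forall z\in\C_+,\qquad G_\nu(z)=\mathbb E_q\,\big(z-h(q)-\Sigma_\nu(z)\big)^{-1}.
\end{equation}
Its lattice Green's function is $G^\lat(z)=(z-h-\Sigma^\lat(z))^{-1}$.
\end{definition}

For CDMFT, the right-hand side of \eqref{eq:SC} is the restriction of $G^\lat$ to $\Lambda$. For DCA, its eigenvalues are the averages of the symbol of $G^\lat$ over the cells. These are the usual self-consistency conditions.

\section{Main results}\label{sec:main}

Statements apply to both methods unless we say otherwise.

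\subsection{The bath update map and existence of solutions}

Let $\mathcal C$ be the set of baths, circulant in the case of DCA, such that
\[
\nu(\R)=M,\qquad\int\varepsilon^2\,d\nu(\varepsilon)\le(2d|t|+u)^2M.
\]

\begin{proposition}[Bath update map]\label{prop:update}
For every bath $\nu$, there is a unique $\Phi(\nu)\in\mathcal C$ such that
\begin{equation}\label{eq:Phi}
\mathbb E_q\,\big(z-h(q)-\Sigma_\nu(z)\big)^{-1}=\big(z-\hc-\Delta_{\Phi(\nu)}(z)-\Sigma_\nu(z)\big)^{-1}\qquad(z\in\C_+).
\end{equation}
The map $\Phi$ is continuous, and its fixed points are the solutions of \eqref{eq:SC}. In particular, every solution has total mass $M$.
\end{proposition}

\begin{theorem}[Existence]\label{thm:ex}
For all $d\ge1$, $L\ge3$, $t,U,\mu\in\R$ and $\beta\in(0,\infty)$, equation \eqref{eq:SC} has a solution.
\end{theorem}

\subsection{Convergence with the cluster size}

From now on, $\nu_L$ is an arbitrary solution for the cluster $\Lambda_L$, and the associated objects carry the index $L$. Matrices on $\C^{\Lambda_L}$ are extended by zero to $\ell^2(\Z^d)$. By a diagonal argument, every sequence $L\to\infty$ has a subsequence along which $\omega_L(A)$ converges for all local $A$. The limit extends to a state on $\mathcal A$, which we call a limit point.

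\begin{theorem}[Exactness of the large-cluster limit]\label{thm:cv}
Let $d\ge1$ and $t,U,\mu\in\R$. Let $\nu_L$ be solutions at inverse temperatures $\beta_L\to\beta\in(0,\infty]$, and let $\omega$ be a limit point of $(\omega_L)$.
\begin{enumerate}
\item The state $\omega$ is an equilibrium state of the Hubbard model at inverse temperature $\beta$. It is invariant under gauge transformations and spin rotations. For DCA, it is also invariant under translations.
\item For every $z\in\C_+$, the operator $G_\omega(z)$ is invertible. Along the subsequence defining $\omega$,
\[
G_L(z),\ G_L^\lat(z)\longrightarrow G_\omega(z),\qquad
\Sigma_L(z),\ \Sigma_L^\lat(z)\longrightarrow\Sigma_\omega(z)
\]
strongly on $\ell^2(\Z^d)$.
\end{enumerate}
If only one equilibrium state has the symmetries listed in part 1, then the whole sequence converges.
\end{theorem}

The last assumption is weaker than uniqueness of the equilibrium state, since it allows those symmetries to be spontaneously broken.

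For thermodynamic quantities we obtain a rate without assuming uniqueness. Write $\theta=(t,U,\mu)$ and $H^\Lambda=\theta\cdot O^\Lambda$. Up to signs, the three components of $O^\Lambda$ are the hopping operator, the number of doubly occupied sites and the particle number. Let
\[
f_\beta(\theta)=-\lim_{L\to\infty}\frac1{\beta L^d}\log\Tr e^{-\beta H^{\Lambda_L}}
\]
be the exact free energy per site, and let $f_\infty$ be the ground-state energy per site. These functions are concave on $\R^3$.

\begin{theorem}[Thermodynamic quantities]\label{thm:th}
Fix $\beta\in(0,\infty]$. Take $\beta_L=\beta$ if $\beta<\infty$, and $\beta_L\ge L$ otherwise. Then $e_L=L^{-d}\omega_L(O^{\Lambda_L})$ converges to $\nabla f_\beta(\theta)$ whenever $f_\beta$ is differentiable at $\theta$. For almost every $\theta\in\R^3$,
\[
e_L=\nabla f_\beta(\theta)+O(L^{-1/2}).
\]
\end{theorem}

\subsection{Rates of convergence}

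Let $D$ be the finite-range convolution operator on $\ell^2(\Z^d)$ with symbol $|\nabla\epsilon(k)|^2=4t^2\sum_j\sin^2k_j$.

\begin{theorem}[Rates at high temperature]\label{thm:rate}
Let $U,\mu\in\R$ be arbitrary, and assume that $d\beta|t|\le1/2000$. Let $A$ be a monomial of even degree with support $X$. Its time-ordered expectation for $H^{\Lambda_L}$ has a limit $\langle A\rangle$ as $L\to\infty$, and the following hold.
\begin{enumerate}
\item For every CDMFT solution with $X\subset\Lambda_L$,
\begin{equation}\label{eq:exp}
|\langle A\rangle_L-\langle A\rangle|\le4e^{3|X|}\,e^{-\dist(X,\partial\Lambda_L)}.
\end{equation}
Averaged over the translates of $A$ inside $\Lambda_L$, the error is therefore $O(L^{-1})$.
\item If $d\le3$, every sequence of DCA solutions satisfies
\[
\langle A\rangle_L=\langle A\rangle+\frac{c(A)}{L^2}+o(L^{-2}).
\]
With $G^{\rm M}(\tau)_{xy}=-\langle a_{x\uparrow}(\tau)a^*_{y\uparrow}(0)\rangle$, the coefficient is given by the absolutely convergent sums
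\begin{align}
c(A)={}&\frac{\pi^2}6\sum_{x,y,\sigma}h_{xy}\int_0^\beta\langle A;a^*_{x\sigma}(\tau)a_{y\sigma}(\tau)\rangle\,d\tau\notag\\
&-\frac{\pi^2}3\sum_{x,y,\sigma}\int_0^\beta\!\!\int_0^\beta\big(DG^{\rm M}(\tau-\tau')\big)_{xy}\langle A;a^*_{x\sigma}(\tau)a_{y\sigma}(\tau')\rangle\,d\tau\,d\tau'.\label{eq:c}
\end{align}
\item The order $L^{-2}$ is optimal. Fix $\beta,U,\mu$, and let $A=a^*_{0\uparrow}(0)a_{x_0\uparrow}(0)$ with $x_0$ a neighbor of $0$. Then $c(A)\ne0$ for all sufficiently small $t\neq0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In this regime, part 1 is the prediction of \cite{BK2}, and part 2 justifies linear extrapolation in $L^{-2}$. We prove no matching lower bound for CDMFT cluster averages. We also make no claim about uniqueness of solutions or convergence of the fixed-point iteration.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:solver} (exact impurity solver)}

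\emph{Parts 1 and 2.} If $\nu_j\to\nu$, then $\Delta^{\rm M}_{\nu_j}\to\Delta^{\rm M}_\nu$ pointwise and boundedly. Dominated convergence in \eqref{eq:Z} shows that $Z_\nu[A]$ is continuous.

Let $\nu$ be finite. Expand $e^{-\beta H_\nu}$, with the time-ordered insertions prescribed by $A$, in a Dyson series around $H_0=\sum v_x+H^{\rm b}$. The Gibbs state of $H_0$ is the product of the atomic state and a quasi-free bath state. In the latter, the time-ordered expectation of $b_{x\sigma}(\tau)b^*_{y\sigma}(\tau')$ is $-\Delta^{\rm M}_\nu(\tau-\tau')_{xy}$.

Write $S=S_1+S_2$ for the two sums in \eqref{eq:S}. The hopping vertices produce the exponential series of $-S_1$. A term with $2n$ coupling vertices carries a factor $1/(2n)!$. Wick's theorem gives $(2n)!/(2^nn!)$ pairings of these vertices, and each pair contributes $-2S_2$. Their total is $(-S_2)^n/n!$. Hence $Z_\nu[A]$ is the time-ordered expectation of $A$ for $H_\nu$, multiplied by
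\[
Z_\nu[1]=\Tr e^{-\beta H_\nu}/\Tr e^{-\beta H_0}.
\]
This gives $|Z_\nu[A]|\le Z_\nu[1]$.

The operation in part 2 deletes from $H_\nu$ the hopping and coupling terms that touch $X$. By \eqref{eq:b}, their sum has norm at most $\sum_{x\in X}\kappa_x$. Since $H'\mapsto\log\Tr e^{-\beta H'}$ is $\beta$-Lipschitz, part 2 follows for finite baths. Both inequalities extend to all baths by continuity. Taking $X=\Lambda$ gives $Z_\nu[1]\ge e^{-\beta\sum_x\kappa_x}>0$.

\medskip
\emph{Part 3 for finite baths.} Let $\omega$ be the Gibbs state of $H_\nu$. Equip the space of operators on the Fock space with the inner product $(A,B)=\omega(\{A^*,B\})$. Then $\cL_\nu$ is self-adjoint. The operators $a^*_{x\uparrow}$ and $c^*_{k\uparrow}$ are orthonormal, so this space decomposes as $\C^\Lambda\oplus\C^N\oplus\mathcal O$. The matrix $G_\nu(z)$ is the first diagonal block of $(z-\cL_\nu)^{-1}$.

The terms $v_x$ commute with the bath operators. On $\C^\Lambda$, their commutator is the map
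\[
Tf=\sum_xf_x(Un_{x\downarrow}-\mu)a^*_{x\uparrow}.
\]
Odd operators on distinct sites anticommute. Thus $Tf$ is orthogonal to $\C^N$, and
\[
(Tf,Tf)=\sum_x|f_x|^2\,\omega\big((Un_{x\downarrow}-\mu)^2\big)\le u^2\|f\|^2.
\]
Let $\Sigma^\infty f$ and $Yf$ be the components of $Tf$ in $\C^\Lambda$ and $\mathcal O$. By self-adjointness,
\[
\cL_\nu=\begin{pmatrix}\hc+\Sigma^\infty&V&Y^*\\V^*&h^{\rm b}&0\\Y&0&\cL'\end{pmatrix}
\]
with $\Sigma^\infty$ and $\cL'$ Hermitian. The Schur complement formula gives \eqref{eq:Dyson} with
\begin{equation}\label{eq:dil}
\Sigma_\nu(z)=\Sigma^\infty+Y^*(z-\cL')^{-1}Y,\qquad\|\Sigma^\infty f\|^2+\|Yf\|^2\le u^2\|f\|^2.
\end{equation}
This implies \eqref{eq:Sb}. Formula \eqref{eq:Mats} is the usual Matsubara identity, obtained by expanding both sides in an eigenbasis of $H_\nu$.

\medskip
\emph{Part 3 for general baths.} The analytic functions on $\C_+$ bounded by $1/\im z$ form a normal family. Each of them is determined by its values at the $z_n$, $n\ge0$, because these points violate the Blaschke condition in $\{\im z>1\}$. A sequence in this family that converges at every $z_n$ therefore converges locally uniformly.

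Let finite baths $\nu_j$ converge to $\nu$. By \eqref{eq:Mats} and part 1, $G_{\nu_j}$ converges. Its limit $G_\nu$ satisfies \eqref{eq:Mats}, and hence does not depend on the sequence. The same argument, applied to arbitrary sequences of baths, proves continuity. By \eqref{eq:Dyson} and \eqref{eq:Sb}, the matrices $G_{\nu_j}(z)^{-1}$ are bounded. So $G_\nu(z)$ is invertible, and the statements on $\Sigma_\nu$ follow by passing to the limit. \qed

\subsection{Proofs of Proposition \ref{prop:update} and Theorem \ref{thm:ex} (existence)}

The set $\mathcal C$ is convex and contains $M\delta_0$. It is tight by the second-moment bound, and closed by lower semicontinuity of the second moment. By Prokhorov's theorem, it is compact. It is also metrizable.

Equip $Q$ with normalized Lebesgue measure. Decompose $L^2(Q;\C^\Lambda)$ into the constants and the space $L^2_0(Q;\C^\Lambda)$ of functions with mean zero. Multiplication by $h(q)$ has the block form
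\[
\begin{pmatrix}\hc&W\\W^*&h^\perp\end{pmatrix},\qquad(W^*f)(q)=(h(q)-\hc)f,\qquad WW^*=M.
\]
A constant matrix, acting pointwise, preserves both subspaces. By the Schur complement formula, \eqref{eq:Phi} is equivalent to
\begin{equation}\label{eq:Phi2}
\Delta_{\Phi(\nu)}(z)=W\big(z-h^\perp-\Sigma_\nu(z)\big)^{-1}W^*.
\end{equation}
All the inverses exist because $\im\Sigma_\nu\le0$.

For DCA, the series \eqref{eq:Z} is invariant under the translations of the torus. So $G_\nu(z_n)$ is circulant for all $n\ge0$. It follows that $G_\nu(z)$, $\Sigma_\nu(z)$ and the right-hand side of \eqref{eq:Phi2} are circulant.

Suppose that $\nu$ is finite. Using \eqref{eq:dil}, define a self-adjoint operator on $L^2_0(Q;\C^\Lambda)\oplus L^2_0(Q;\mathcal O)$ by
\[
\widetilde H=\begin{pmatrix}h^\perp+\Sigma^\infty&Y^*\\Y&\cL'\end{pmatrix},
\]
and set $\widetilde W=(W,0)$. The right-hand side of \eqref{eq:Phi2} equals $\widetilde W(z-\widetilde H)^{-1}\widetilde W^*$. We can thus take $\Phi(\nu)=\widetilde WE(\cdot)\widetilde W^*$, where $E$ is the spectral measure of $\widetilde H$. Its mass is $M$, and
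\[
\int\varepsilon^2\,\langle f,d\Phi(\nu)(\varepsilon)f\rangle=\|\widetilde H\widetilde W^*f\|^2\le(2d|t|+u)^2\,\langle f,Mf\rangle.
\]
Hence $\Phi(\nu)\in\mathcal C$.

A measure is determined by its hybridization function. Since $\mathcal C$ is compact, a sequence in $\mathcal C$ whose hybridization functions converge pointwise converges in $\mathcal C$. By Proposition~\ref{prop:solver}, the right-hand side of \eqref{eq:Phi2} is continuous in $\nu$. Approximation by finite baths therefore gives $\Phi(\nu)\in\mathcal C$ for every $\nu$, and the same argument shows that $\Phi$ is continuous.

By \eqref{eq:Dyson} and \eqref{eq:Phi}, equation \eqref{eq:SC} is equivalent to $\Phi(\nu)=\nu$. The Schauder--Tychonoff theorem states that a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. Applying it to $\Phi:\mathcal C\to\mathcal C$ proves Theorem~\ref{thm:ex}. \qed

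\subsection{Proof of Theorem \ref{thm:cv} (exactness of the large-cluster limit)}

\begin{lemma}\label{lem:gen}
For every local $A$ there is a constant $C_A$ such that, for all large $L$ and all finite baths $\nu$ of mass $M$,
\[
\|\cL_\nu A-\cL A\|\le C_A/L.
\]
\end{lemma}

\begin{proof}
Both maps obey the Leibniz rule. Up to taking adjoints, it suffices to consider $A=a^*_{x\sigma}$ with $x\in\Lambda\setminus\partial\Lambda$. In that case
\[
\cL_\nu A-\cL A=\sum_y(\hc-h)_{yx}a^*_{y\sigma}+b^*_{x\sigma}.
\]
For CDMFT this vanishes, by \eqref{eq:b} and \eqref{eq:MC}. For DCA its norm is at most $2d|t|(1-\alpha_L)+\|M\|^{1/2}$, which is $O(L^{-1})$ by \eqref{eq:MD}.
\end{proof}

\emph{The limit state.} For a finite bath of mass $M$, the Gibbs state of $H_\nu$ satisfies \eqref{eq:EEB} with $\cL_\nu$ in place of $\cL$. By Lemma~\ref{lem:gen}, for local $A$ and large $L$,
\[
\omega_\nu(A^*\cL A)+\frac{C_A\|A\|}L\ge\beta_L^{-1}\,\omega_\nu(A^*A)\log\frac{\omega_\nu(A^*A)}{\omega_\nu(AA^*)}.
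\]
Only cluster observables appear here. By Proposition~\ref{prop:solver} and lower semicontinuity, the inequality holds for every bath of mass $M$, and in particular for $\nu_L$.

Now let $L\to\infty$ along the subsequence. If $\beta<\infty$, we obtain \eqref{eq:EEB}. If $\beta=\infty$, the right-hand side is at least $-\|A\|^2/\beta_L$, and we obtain $\omega(A^*\cL A)\ge0$. The symmetries of $\omega$ are inherited from those of $\omega_L$.

\medskip
\emph{The cluster Green's function.} For a state $\rho$ and an operator $B$, let $g_\rho(B)$ be the vector with entries $\rho(\{a_{x\uparrow},B\})$. Since $\|\sum\bar f_xa_{x\uparrow}\|=\|f\|_{\ell^2}$, we have $\|g_\rho(B)\|_{\ell^2}\le2\|B\|$.

Fix $z\in\C_+$, $y\in\Z^d$ and $\eta>0$. Choose a local $B$ with $\|(z-\cL)B-a^*_{y\uparrow}\|\le\eta$. Replacing $B$ by its odd part, we may assume that $B$ is odd. Then $g_\rho(B)$ is supported in the support of $B$. For finite baths of mass $M$, Lemma~\ref{lem:gen} gives
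\[
\|(z-\cL_\nu)^{-1}a^*_{y\uparrow}-B\|\le\frac{\eta+C_B/L}{\im z}.
\]
Apply $g$ with the Gibbs state of $H_\nu$, and then let $\nu\to\nu_L$. Together with the same estimate for $\cL$, this yields
\[
\|G_L(z)\delta_y-g_{\omega_L}(B)\|\le\frac{2(\eta+C_B/L)}{\im z},\qquad
\|G_\omega(z)\delta_y-g_\omega(B)\|\le\frac{2\eta}{\im z}.
\]
Since $g_{\omega_L}(B)\to g_\omega(B)$ and $\eta$ is arbitrary, $G_L(z)\delta_y\to G_\omega(z)\delta_y$ in $\ell^2$. As $\|G_L(z)\|\le1/\im z$, the convergence is strong.

\medskip
\emph{The cluster self-energy.} We omit the argument $z$. By \eqref{eq:Dyson} and \eqref{eq:Sb}, the inverse of $G_L$ on $\C^\Lambda$ satisfies $\im G_L^{-1}\ge\im z$ and $\|G_L^{-1}\|\le C$, with $C$ independent of $L$. For $f\in\C^\Lambda$, it follows that
\[
-\im\langle f,G_Lf\rangle\ge\im z\,\|G_Lf\|^2\ge C^{-2}\im z\,\|f\|^2.
\]
Hence $-\im G_\omega\ge C^{-2}\im z$, and $G_\omega$ is invertible. For $f\in\ell^2(\Z^d)$,
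\[
G_L^{-1}1_\Lambda f-1_\Lambda G_\omega^{-1}f=G_L^{-1}1_\Lambda(G_\omega-G_L)G_\omega^{-1}f\longrightarrow0.
\]
Moreover, $\hc\to h$ strongly. We also have $\Delta_L\to0$ strongly, because
\[
\|\Delta_L\|\le\frac{\|M\|}{\im z},\qquad\|\Delta_L\delta_x\|\le\frac{\|M\|^{1/2}M_{xx}^{1/2}}{\im z}.
\]
Equation \eqref{eq:Dyson} now gives $\Sigma_L\to\Sigma_\omega$ strongly.

\medskip
\emph{The lattice quantities.} The operators $\Sigma_L^\lat$ are uniformly bounded by \eqref{eq:Sb}. For CDMFT, $\Sigma_L^\lat\delta_y=\Sigma_L\delta_y$ for large $L$, so $\Sigma_L^\lat\to\Sigma_\omega$ strongly.

For DCA, let $\mathcal F_Lf$ be the function equal to $\sum_xf_xe^{-iK\cdot x}$ on the cell $K+Q$. The map $\mathcal F_L$ is an isometry from $\C^\Lambda$ into $L^2(\R^d/2\pi\Z^d)$ with normalized measure. For finitely supported $f$, $\mathcal F_Lf$ converges uniformly to the Fourier transform of $f$. Thus the symbol $\mathcal F_L(\Sigma_L\delta_0)$ of $\Sigma_L^\lat$ converges in $L^2$ to the symbol of $\Sigma_\omega$. Again $\Sigma_L^\lat\to\Sigma_\omega$ strongly.

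In both cases, we conclude with the identity $G_L^\lat-G_\omega=G_L^\lat(\Sigma_L^\lat-\Sigma_\omega)G_\omega$ and the bound $\|G_L^\lat\|\le1/\im z$. \qed

\subsection{Proof of Theorem \ref{thm:th} (thermodynamic quantities)}

The function $F(H')=-\beta_L^{-1}\log\Tr e^{-\beta_LH'}$ is concave and $1$-Lipschitz. Tiling a large cube with translates of $\Lambda$ gives
\[
|L^{-d}F(H^\Lambda)-f_{\beta_L}(\theta)|\le2d|t|/L.
\]
Let $\nu$ be a finite bath of mass $M$. By \eqref{eq:b}, \eqref{eq:MC} and \eqref{eq:MD},
\[
\|H_\nu-H^\Lambda-H^{\rm b}\|\le C_d|t|L^{d-1}.
\]
For DCA, this bound includes the bonds that close the torus and the effect of the factor $\alpha_L$.

For $\xi\in\R^3$, concavity gives $F(H_\nu+\xi\cdot O^\Lambda)\le F(H_\nu)+\xi\cdot\omega_\nu(O^\Lambda)$. Replace $H_\nu$ by $H^\Lambda+H^{\rm b}$ in both free energies. The contribution of $H^{\rm b}$ then cancels, and we can let $\nu\to\nu_L$. If $\beta=\infty$, we also use $|f_{\beta_L}-f_\infty|\le(\log4)/L$. For $|\xi|\le1$, we obtain
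\[
f_\beta(\theta+\xi)\le f_\beta(\theta)+\xi\cdot e_L+C/L.
\]
Suppose that $f_\beta$ is differentiable at $\theta$. Choosing $\xi$ of length $r\le1$ opposite to $e_L-\nabla f_\beta(\theta)$ gives
\[
|e_L-\nabla f_\beta(\theta)|\le\frac C{Lr}+\frac1r\sup_{|\xi|=r}\big|f_\beta(\theta+\xi)-f_\beta(\theta)-\xi\cdot\nabla f_\beta(\theta)\big|.
\]
The supremum is $o(r)$. By Alexandrov's theorem, a concave function has a second-order Taylor expansion at almost every point, and there the supremum is $O(r^2)$. Taking $r=L^{-1/2}$ proves both statements. \qed

\subsection{Proof of Theorem \ref{thm:rate} (rates of convergence)}

We use Lemma~\ref{lem:dec} from the appendix. The hypothesis $d\beta|t|\le1/2000$ implies
\begin{equation}\label{eq:small}
16d\beta|t|<1,\qquad16e\,d\beta|t|<1/41.
\end{equation}

\subsubsection{The thermodynamic limit and CDMFT}

Let $\Omega=\Lambda_L\setminus\partial\Lambda_L$. We may assume $X\subset\Omega$, since \eqref{eq:exp} is trivial otherwise. As model 1, take any impurity model on $\Lambda_L$ such that
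\begin{equation}\label{eq:rows}
\hc_{xy}=h_{xy}\quad\text{and}\quad\nu_{xy}=0\qquad\text{for all }x\in\Omega,\ y\in\Lambda_L.
\end{equation}
As model 2, take the Hubbard model on a larger cube $\Lambda_{L'}$, with no bath. We add uncoupled sites to model 1 so that both are defined on $\Lambda_{L'}$. This does not change \eqref{eq:Z}.

With $r(x)=\dist(x,X)$, the assumptions of Lemma~\ref{lem:dec} follow from \eqref{eq:small}. Part (a) of the lemma gives
\[
|\langle A\rangle_1-\langle A\rangle_2|\le4e^{3|X|}e^{-\dist(X,\partial\Lambda_L)}.
\]
When model 1 is the Hubbard model on $\Lambda_L$, this is a Cauchy criterion. Thus $\langle A\rangle$ exists, and the convergence is uniform in $t$ in the range considered. Letting $L'\to\infty$ then gives \eqref{eq:exp} for every model satisfying \eqref{eq:rows}.

A CDMFT solution is such a model. Indeed, $\nu_{xx}(\R)=M_{xx}=0$ for $x\in\Omega$, and positivity of $\nu$ forces $\nu_{xy}=0$ for all $y$. The Hubbard model on the torus also satisfies \eqref{eq:rows}, which we use below. Finally, at most $CL^{d-1}$ translates of $X$ lie at any given distance from $\partial\Lambda_L$. This gives the bound on the average and completes part 1.

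\subsubsection{DCA: an upper bound}

For $\lambda\in[0,1]$, let $\langle\cdot\rangle_{L,\lambda}$ be the expectation for the impurity model with matrix $(1+\lambda(\alpha_L-1))h^{\rm per}$ and bath $\lambda\nu_L$. At $\lambda=0$ this is the Hubbard model on the torus, and at $\lambda=1$ it is the DCA solution. Let $S_L'$ be the expression \eqref{eq:S} with coefficients $(\alpha_L-1)h^{\rm per}$ and $\Delta_L^{\rm M}$. Differentiating \eqref{eq:Z} gives
\begin{equation}\label{eq:der}
\frac d{d\lambda}\langle A\rangle_{L,\lambda}=-\langle A;S_L'\rangle_{L,\lambda}.
\end{equation}

By \eqref{eq:DM} and \eqref{eq:MD}, $\|\Delta^{\rm M}_L(\tau)\|\le CL^{-2}$. The Cauchy--Schwarz inequality then gives
\[
\sum_y|\Delta_L^{\rm M}(\tau)_{xy}|\le CL^{d/2-2},
\]
which tends to zero because $d\le3$.

Fix $R\ge0$ and set $r(x)=\min(R,\dist(x,X))$, with the distance taken on the torus. Since the inequalities \eqref{eq:small} are strict, Lemma~\ref{lem:dec}(b) applies for $L\ge L_0(R)$, uniformly in $\lambda$. It yields
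\begin{equation}\label{eq:sum}
\sum_{x,y}e^{\max(r(x),r(y))}\sup_{\sigma,\tau,\tau'}\big|\langle A;a^*_{x\sigma}(\tau)a_{y\sigma}(\tau')\rangle_{L,\lambda}\big|\le4e^{3|X|}.
\end{equation}
The coefficients of $S_L'$ are uniformly $O(L^{-2})$. Combining \eqref{eq:der}, \eqref{eq:sum} and \eqref{eq:exp} for the torus, we find that for every even monomial $A$,
\begin{equation}\label{eq:O2}
\sup_{0\le\lambda\le1}|\langle A\rangle_{L,\lambda}-\langle A\rangle|=O(L^{-2}).
\end{equation}
In particular, each correlation in \eqref{eq:sum} converges to its value on $\Z^d$, uniformly in $\lambda$. By Fatou's lemma, \eqref{eq:sum} also holds on $\Z^d$, for every $R$. So \eqref{eq:c} converges absolutely.

\subsubsection{DCA: the leading coefficient}

We now determine the bath to leading order. Circulant matrices commute, so $WG_L(z)W^*=MG_L(z)$, where $G_L(z)$ acts pointwise in $q$. Also, $\|h^\perp-\hc\|\le\sup_q\|h(q)-\hc\|=O(L^{-1})$. By \eqref{eq:Phi2}, \eqref{eq:Dyson} and the resolvent identity,
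\[
\|\Delta_L(z)-MG_L(z)\|\le\frac{\|M\|\big(\|h^\perp-\hc\|+\|\Delta_L(z)\|\big)}{(\im z)^2}=O(L^{-3}).
\]
Using \eqref{eq:MD}, \eqref{eq:Mats} and \eqref{eq:O2}, we deduce that for fixed $x,y$ and $n\ge0$,
\[
L^2\Delta_L(z_n)_{xy}\longrightarrow\frac{\pi^2}3\int_0^\beta e^{z_n\tau}\big(DG^{\rm M}(\tau)\big)_{xy}\,d\tau.
\]
The operators $D$ and $G^{\rm M}(\tau)$ are Hermitian and translation invariant, so they commute. Taking adjoints therefore gives the same limit for $n<0$. The left-hand side is bounded by $C/|z_n|$. By \eqref{eq:DM}, Parseval's identity and dominated convergence,
\begin{equation}\label{eq:lim}
L^2(\Delta_L^{\rm M})_{xy}\longrightarrow\frac{\pi^2}3(DG^{\rm M})_{xy}\quad\text{in }L^2(0,\beta).
\end{equation}

By \eqref{eq:der}, and \eqref{eq:exp} for the torus,
\[
L^2\big(\langle A\rangle_L-\langle A\rangle\big)=-\int_0^1\langle A;L^2S_L'\rangle_{L,\lambda}\,d\lambda+o(1).
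\]
By \eqref{eq:sum}, the pairs $(x,y)$ with $x$ or $y$ at distance at least $R$ from $X$ contribute at most $Ce^{-R}$ when $L\ge L_0(R)$. The remaining pairs are finitely many. Their contributions converge to the corresponding terms of \eqref{eq:c}, by \eqref{eq:O2}, \eqref{eq:lim} and $L^2(\alpha_L-1)\to-\pi^2/6$. Letting $L\to\infty$ and then $R\to\infty$ proves part 2.

\medskip

For part 3, the second line of \eqref{eq:c} is $O(t^2)$, because $D=O(t^2)$ and \eqref{eq:sum} is uniform in $t$. Each correlation in the first line is a uniform limit of continuous functions of $t$, and the tails of the sum are uniformly small.

At $t=0$, the particle number of each site and spin is conserved. Among neighboring pairs, only $(x,y,\sigma)=(x_0,0,\uparrow)$ then gives a nonzero correlation, and the inserted operator is $A^*(\tau)$. Hence, as $t\to0$,
\[
c(A)=-\frac{\pi^2}6\,t\int_0^\beta\langle A^*(\tau)A(0)\rangle_\at\,d\tau+o(t).
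\]
The integrand is strictly positive, as one sees by expanding it in an eigenbasis of $v_0+v_{x_0}$. \qed

\appendix
\section{A decoupling lemma for impurity models}\label{app}

Consider two impurity models $(h^1,\nu^1)$ and $(h^2,\nu^2)$ on the same finite set $\Lambda$, with the same $\beta,U,\mu$. Quantities attached to model $i$ carry the index $i$. For $x\ne y$, set
\[
J^i_{xy}=4\beta\Big(|h^i_{xy}|+\int_0^\beta|\Delta^{\rm M}_{\nu^i}(\tau)_{xy}|\,d\tau\Big),\qquad J_{xy}=J^1_{xy}+J^2_{xy}.
\]

\begin{lemma}\label{lem:dec}
Let $A$ be an even monomial with support $X_0\subset\Omega\subset\Lambda$, and let $m=|X_0|$. Let $r:\Lambda\to[0,\infty)$ vanish on $X_0$. Assume that $(h^1,\nu^1)$ and $(h^2,\nu^2)$ agree on $\Omega\times\Omega$, and that for all $x\in\Omega$,
\begin{equation}\label{eq:hyp}
4\beta\max(\kappa^1_x,\kappa^2_x)\le1,\qquad\sum_{y\ne x}J_{xy}\,e^{|r(x)-r(y)|}\le\frac1{41}.
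\end{equation}
\begin{enumerate}
\item[(a)] If $\Omega\ne\Lambda$, then $|\langle A\rangle_1-\langle A\rangle_2|\le4e^{3m}\exp(-\min_{\Lambda\setminus\Omega}r)$.
\item[(b)] If $\Omega=\Lambda$, then
\[
\sum_{x,y\in\Lambda}e^{\max(r(x),r(y))}\sup_{\sigma,\tau,\tau'}\big|\langle A;a^*_{x\sigma}(\tau)a_{y\sigma}(\tau')\rangle_1\big|\le4e^{3m}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a real symmetric matrix on $\Lambda$ with unit diagonal. Denote by $Z_i^s[\cdot]$ the series \eqref{eq:Z} for model $i$, with $h^i_{xy}$ and $\nu^i_{xy}$ multiplied by $s_{xy}$. It is an entire function of the off-diagonal entries of $s$. The original model corresponds to the matrix $\mathbf 1$ whose entries all equal $1$. We write $Z_i=Z_i^{\mathbf 1}[1]$.

Take $B=1$ in case (a), and $B=a^*_{x\sigma}(\tau)a_{y\sigma}(\tau')$ in case (b). Define
\[
F(s)=Z_1^s[AB]\,Z_2^s[1]-Z_1^s[B]\,Z_2^s[A].
\]
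In both cases, the quantity to estimate is $F(\mathbf 1)/(Z_1Z_2)$. We call a set $X\supset X_0$ \emph{final} if $X\not\subset\Omega$ in case (a), and if it contains the support of $B$ in case (b). The set $\Lambda$ is final, and all non-final sets are contained in $\Omega$.

\medskip
\emph{Step 1: cancellation.} Say that $s$ \emph{isolates} $X$ if its entries between $X$ and $\Lambda\setminus X$ vanish. We claim that $F(s)=0$ if $s$ isolates a non-final set $X\supset X_0$.

The atomic state is an even product state, so each series factorizes over $X$ and $\Lambda\setminus X$. Suppose first that $B$ is supported outside $X$. The two models agree on $X$, so the two products in $F(s)$ consist of the same four factors, and they cancel. Otherwise exactly one factor of $B$ lies in $X$. Then every term of $Z_1^s[AB]$ and of $Z_1^s[B]$ has an odd number of factors in $X$, and vanishes.

\medskip
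\emph{Step 2: expansion.} For $w\in[0,1]$, let $P^X(w)$ be the matrix with entries $w$ between $X$ and its complement, and $1$ elsewhere. It equals $w\mathbf 1+(1-w)P^X(0)$, so it is positive semidefinite.

Consider sequences of links $\ell_j=(x_j,y_j)$ with
\[
x_j\in X_{j-1},\qquad y_j\notin X_{j-1},\qquad X_j=X_{j-1}\cup\{y_j\}.
\]
Set $s^0=\mathbf 1$ and $s^j=s^{j-1}\circ P^{X_{j-1}}(w_j)$, where $\circ$ is the entrywise product. Let $F_k=\partial_{\ell_1}\cdots\partial_{\ell_k}F$, where $\partial_\ell$ is the derivative with respect to the symmetric entry $s_\ell$.

Suppose that $X_k$ is not final. The links $\ell_1,\dots,\ell_k$ lie inside $X_k$. By Step 1, $F_k$ therefore vanishes on matrices that isolate $X_k$. The fundamental theorem of calculus gives
\[
F_k(s^k)=\sum_{\ell_{k+1}}\int_0^1s^k_{\ell_{k+1}}\,F_{k+1}(s^{k+1})\,dw_{k+1}.
\]
Iterating, we obtain the finite expansion
\begin{equation}\label{eq:tree}
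F(\mathbf 1)=\sum_{k\ge0}\ \sum_{\ell_1,\dots,\ell_k}\int_{[0,1]^k}\Big(\prod_{j=1}^ks^{j-1}_{\ell_j}\Big)F_k(s^k)\,dw,
\end{equation}
where the sum runs over the sequences for which $X_k$ is the first final set.

\medskip
\emph{Step 3: bound on one term.} By the Schur product theorem, $s^k$ is positive semidefinite. So $s^k\circ\nu^i$ is again a bath, and Proposition~\ref{prop:solver} applies to the interpolated models.

The derivative $\partial_\ell$ inserts in $Z_i^s$ minus the part of \eqref{eq:S} that links the two ends of $\ell$. Counting two spins and two orientations, the coefficients of this part have total absolute value $J^i_\ell$. By Proposition~\ref{prop:solver}(1) and the Leibniz rule,
\[
|F_k(s^k)|\le2\,Z_1^{s^k}[1]\,Z_2^{s^k}[1]\prod_{j=1}^kJ_{\ell_j}.
\]
For $k\ge1$, the entries of $s^k$ lie in $[0,1]$, and they equal $1$ outside the rows and columns indexed by $X_{k-1}\subset\Omega$. Deleting these rows and columns from the interpolated model and from the original model gives the same result. By Proposition~\ref{prop:solver}(2) and \eqref{eq:hyp}, $Z_i^{s^k}[1]\le e^{|X_k|/2}Z_i$. This also holds for $k=0$.

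For $X\supset X_0$ and $k=|X|-m$, define
\[
p(X)=2e^{|X|}\sum_{\substack{\ell_1,\dots,\ell_k:\ X_k=X\\x_1,\dots,x_k\in\Omega}}\ \int_{[0,1]^k}\prod_{j=1}^ks^{j-1}_{\ell_j}J_{\ell_j}\,dw.
\]
These weights do not depend on $B$. From \eqref{eq:tree} we get
\begin{equation}\label{eq:p}
\frac{|F(\mathbf 1)|}{Z_1Z_2}\le\sum_{X\text{ final}}p(X).
\end{equation}

\medskip
\emph{Step 4: summation.} For $x\in X_{j-1}$ and $y\notin X_{j-1}$, the entry $s^{j-1}_{xy}$ does not depend on $y$. Let $N_j$ be its sum over $x\in X_{j-1}$. Whatever the links, $N_1=m$ and $N_{j+1}=w_jN_j+1$. Hence
\[
\int_0^1N_je^{N_{j+1}}\,dw_j\le e^{N_j+1}.
\]
Integrating successively in $w_k,\dots,w_1$ gives
\[
\int_{[0,1]^k}\prod_{j=1}^kN_j\,dw\le\int_{[0,1]^k}e^{N_{k+1}}\prod_{j=1}^kN_j\,dw\le e^{m+k}.
\]
Since $r$ vanishes on $X_0$, we have $\max_{X_k}r\le\sum_j|r(x_j)-r(y_j)|$. We sum over $\ell_k,\dots,\ell_1$ in this order and use \eqref{eq:hyp}. As $e^3<41/2$,
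\begin{equation}\label{eq:psum}
\sum_Xp(X)\,e^{|X|+\max_Xr}\le2\sum_{k\ge0}e^{3(m+k)}\,41^{-k}\le4e^{3m}.
\end{equation}

In case (a), every final set meets $\Lambda\setminus\Omega$, so \eqref{eq:p} and \eqref{eq:psum} give the result. In case (b), a set $X$ is final for exactly $|X|^2\le e^{|X|}$ pairs $(x,y)$, and each of them satisfies $\max(r(x),r(y))\le\max_Xr$. Summing \eqref{eq:p} over $(x,y)$ with these weights and using \eqref{eq:psum} completes the proof.
\end{proof}

\end{document}
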